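# Kato's Criterion for the 2D Second-Grade Fluid Equations: All Relative Rates, and a Counterexample in the Energy Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\alpha,\nu\to0$ of the second-grade fluid equations in a smooth bounded planar domain with no-slip walls. First, we prove that convergence to the Euler solution is equivalent to Kato's condition in a strip of width $c\nu$, whatever the relative size of $\alpha$ and $\nu$. The condition is automatic when $\nu=o(\alpha)$. The Euler vorticity need only be bounded. The usual $H^3$ bound $\mathcal O(\alpha^{-3})$ on the data is relaxed to $o(\alpha^{-5})$, and is not needed when $\alpha=\mathcal O(\nu)$. Second, we show that some such bound is necessary whenever $\nu=o(\alpha^{4/3})$. We construct unforced solutions whose smooth data converge in energy to a rigid rotation, and which satisfy Kato's condition but do not converge to that rotation. For $\alpha^2\ll\nu\ll\alpha^{4/3}$ they dissipate a fixed amount of energy in the interior.

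## 1. Introduction

A second-grade fluid with elastic length $\alpha>0$ and viscosity $\nu\ge0$ obeys
$$
\partial_tv-\nu\Delta u+(u\cdot\nabla)v+\sum_jv_j\nabla u_j+\nabla P=0,\qquad v=u-\alpha^2\Delta u,\qquad \operatorname{div}u=0.\tag{1.1}
$$
We work in a smooth, bounded, simply connected domain $\Omega\subset\mathbb R^2$, with $u=0$ on $\partial\Omega$. The formal limit as $\alpha,\nu\to0$ is the Euler system
$$
\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar P=0,\qquad\operatorname{div}\bar u=0,\qquad\bar u\cdot n|_{\partial\Omega}=0.\tag{1.2}
$$

Lopes Filho, Nussenzveig Lopes, Titi and Zang [12], extending their work [11] on $\nu=0$, studied this limit for an Euler datum $u_0\in H^3$. Their approximating data satisfy
$$
\|u_0^\alpha-u_0\|_{L^2}+\alpha\|\nabla u_0^\alpha\|_{L^2}\to0\tag{1.3}
$$
and $\|u_0^\alpha\|_{H^3}=\mathcal O(\alpha^{-3})$. They proved convergence for $\nu=\mathcal O(\alpha^2)$, and two different criteria of Kato type for $\alpha^2\ll\nu\lesssim\alpha^{6/5}$ and for $\nu\gtrsim\alpha^{2/3}$. They left open the intermediate range and the case of bounded vorticity.

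Theorem 1 settles both questions with a single criterion, for a larger class of data. It is then natural to ask whether (1.3) alone suffices. It does when $\alpha=\mathcal O(\nu)$. Theorem 3 shows that it does not when $\nu=o(\alpha^{4/3})$, even though viscosity then damps the potential vorticity at a rate $\nu/\alpha^2$ that may tend to infinity. The tool for this is Theorem 2, which approximates flows driven by a stress by unforced solutions.

Among related results, You and Zang [16] proved convergence for $\nu=o(\alpha^{4/3})$ in an exterior domain, for smooth Euler flows and under an $H^3$ hypothesis on the data. Busuioc and Iftimie [4] treated $L^p$ and bounded vorticity for $\nu\le\alpha^{2+\varepsilon}$, with initial potential vorticity uniformly bounded in the same space. Su and Zang [14] considered radial flows. Tahraoui [15] obtained measure-valued Euler limits from finite-energy data. Relative energy methods for flows of Yudovich type are studied in [18].

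We use Kato's corrector [8], a cancellation from [11], and the reduction of convergence to a condition on the wall stress, known for the Navier–Stokes equations [2]. The idea of producing a Reynolds stress with one fast dipole is due to Bruè, Colombo and Kumar [3], and Dorsz and Glass [7] use a fast vortex as a control. Theorem 3 also uses a linearly growing wall layer as in [1], and one oscillatory step of convex integration as in [6].

Section 2 collects notation and preliminary facts. Section 3 contains the theorems, their proofs and some concluding remarks.

## 2. Notations and preliminaries

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\nabla^\perp=(-\partial_2,\partial_1)$. Matrices carry the Frobenius norm. The set $\Omega_\delta$ is the $\delta$-neighborhood of $\partial\Omega$ in $\Omega$. We put $H=\nabla^\perp H^1_0$, $V=\nabla^\perp H_0^2$, and
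$$
\|u\|_\alpha^2=\|u\|^2+\alpha^2\|\nabla u\|^2,\qquad\omega=\operatorname{curl}u,\qquad q=\omega-\alpha^2\Delta\omega,\qquad\mu=\nu/\alpha^2 .
$$

For $u_0^\alpha\in V\cap H^3$, system (1.1) has a unique solution in $L^\infty(0,T;V\cap H^3)$ [5, 4]. It satisfies
$$
\|u(t)\|_\alpha^2+2\nu\int_0^t\|\nabla u\|^2=\|u_0^\alpha\|_\alpha^2,\tag{2.1}
$$
$$
\partial_tq+u\cdot\nabla q=\mu(\omega-q).\tag{2.2}
$$
If $\Phi_t$ is the flow of $u$, then
$$
q(t)=e^{-\mu t}q_0^\alpha\circ\Phi_t^{-1}+q_1(t),\qquad\|q_1(t)\|\le\mu\int_0^te^{-\mu(t-s)}\|\omega(s)\|\,ds.\tag{2.3}
$$

For $u_0\in H$ with bounded vorticity, (1.2) has a unique solution $\bar u\in C([0,T];H)$ with bounded vorticity [17]. It conserves $\|\bar u\|$ and $\|\operatorname{curl}\bar u\|_\infty$. It depends continuously in $L^2$ on data with uniformly bounded vorticity. Smooth data give smooth solutions, and
$$
\|\nabla\bar u(t)\|_\infty\le C\log(2+\|\nabla\operatorname{curl}u_0\|_\infty),\tag{2.4}
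$$
where $C$ depends only on $\Omega$, $T$ and a bound for the vorticity [9, Section 2].

**An identity up to the wall.** Let $\theta$ be smooth on $[0,T]\times\bar\Omega$ and vanish on $\partial\Omega$, and put $\phi=\nabla^\perp\theta$. For $u\in V\cap H^3$ we have
$$
-\int q\,u\cdot\nabla\theta=N(u,\theta):=\int u\otimes u:\nabla\phi+\alpha^2\int\omega\,(2\nabla u:\nabla^2\theta+u\cdot\nabla\Delta\theta).\tag{2.5}
$$
Indeed, $u\cdot\nabla\theta\in H^2_0$, because $\nabla\theta$ is normal and $\partial_nu$ is tangent at the wall. So the Laplacian in $q$ can be moved onto $u\cdot\nabla\theta$. The top-order term $\int\omega\,\nabla^\perp\omega\cdot\nabla\theta$ vanishes since $\theta|_{\partial\Omega}=0$.

Let $\mathcal B(\theta)=\int_{\partial\Omega}\omega\,\partial_n\theta$. Testing (2.2) with $\theta$ and using Green's formula gives
$$
\Big[(u,\phi)+\alpha^2(\omega,\Delta\theta)\Big]_{t_0}^t=\int_{t_0}^t\Big\{(u,\phi_t)+\big(\omega,\Delta(\alpha^2\theta_t-\nu\theta)\big)+N(u,\theta)\Big\}+\mathcal W,\tag{2.6}
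$$
where
$$
\mathcal W=\big[\alpha^2\mathcal B(\theta)\big]_{t_0}^t+\int_{t_0}^t\mathcal B(\nu\theta-\alpha^2\theta_t).
$$

Fix a smooth $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Kato's corrector $\theta_\delta=\theta\,\chi(\operatorname{dist}(x,\partial\Omega)/\delta)$ has the same $\mathcal B$ and $\mathcal W$ as $\theta$, and
$$
|\nabla^j\theta_\delta|+|\nabla^j\partial_t\theta_\delta|\le C\delta^{1-j}\mathbf 1_{\Omega_\delta}.\tag{2.7}
$$

**The velocity kernel.** Fix $\alpha$, identify $\mathbb R^2$ with $\mathbb C$, and put $a=4\pi\alpha^2$, $r=|z-y|$, $\lg r=1+|\log r|$. Let $K(\cdot,y)\in V$ be the velocity with $q=a\delta_y$. It depends continuously on $y$ in $V$, since $H^2\subset C^{1/2}$.

The Green function estimates of [10], for $\Delta-\alpha^2\Delta^2$ with Dirichlet conditions, give on $\bar\Omega\times\bar\Omega$
$$
|K|\le C,\qquad|\nabla K|\le C\lg r,\qquad|\nabla^{j+1}K|\le Cr^{-j}\quad(j=1,2).
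$$
Two pairs $(z,y)$, $(\tilde z,\tilde y)$ at distance at most $D$ can be joined by a path of length at most $CD$ that stays at distance $c\min(r,\tilde r)$ from the diagonal. Hence
$$
|K-\tilde K|\le CD\lg D,\qquad|\nabla^jK-\nabla^j\tilde K|\le CD(r^{-j}+\tilde r^{-j})\quad(j=1,2).\tag{2.8}
$$
Expanding the fundamental solution gives
$$
K(z,y)=-i(z-y)\log r+K_0(z,y),\tag{2.9}
$$
where the worst singularity of $K_0$ inside $\Omega\times\Omega$ is $(z-y)r^2\log r$. Thus $\nabla^2K_0$ is locally log-Lipschitz.

## 3. Main results

Our condition on the data limits only the concentration of potential vorticity:
$$
e^{-t\nu/\alpha^2}\Theta_\alpha\to0\ \text{ for every }t>0,\qquad\text{where }\ \Theta_\alpha=\alpha^2\sup_{|A|\le\alpha^2}\int_A|q_0^\alpha|.\tag{3.1}
$$

**Theorem 1.** *Fix $T,c>0$ and $u_0\in H$ with bounded vorticity. Let $\alpha,\nu\to0$, and let $u_0^\alpha\in V\cap H^3$ satisfy (1.3). Assume either (3.1) or $\alpha=\mathcal O(\nu)$. Then $u\to\bar u$ in $C([0,T];L^2)$ if and only if*
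$$
\nu\int_0^T\!\!\int_{\Omega_{c\nu}}|\nabla u|^2\to0.\tag{3.2}
$$
*If $\nu=o(\alpha)$, both statements hold.*

**Remark 1.** We have $\Theta_\alpha\le\alpha^3\|q_0^\alpha\|\le o(1)+C\alpha^5\|u_0^\alpha\|_{H^3}$. So (3.1) holds if $\|u_0^\alpha\|_{H^3}=o(\alpha^{-5})$, and in particular for the data of [12]. If $\nu\gg\alpha^2\log(1/\alpha)$, any polynomial bound on the $H^3$ norm suffices.

*Proof.* Convergence implies (3.2), by (2.1), (1.3) and the conservation of $\|\bar u\|$. For the other assertions we may pass to subsequences. It suffices to prove convergence in two cases: $\alpha=\mathcal O(\nu)$ with (3.2), and $\nu=o(\alpha)$ with (3.1). We first show that, in both cases and for each $\theta$,
$$
\mathcal W\to0\quad\text{uniformly for }0\le t_0\le t\le T.\tag{3.3}
$$

*The case $\alpha=\mathcal O(\nu)$.* Apply (2.6) to $\theta_\delta$. By (2.1), (2.7) and the inequality $\|u\|_{L^2(\Omega_\delta)}\le C\delta\|\nabla u\|_{L^2(\Omega_\delta)}$,
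$$
|\mathcal W|\le C\Big(\delta^{1/2}+\frac{\alpha}{\delta^{1/2}}\Big)+C\Big(\delta+\frac{\alpha^2}\delta\Big)\int_0^T\|\nabla u\|_{L^2(\Omega_\delta)}^2+\frac{C\nu}{\delta^{1/2}}\int_0^T\|\nabla u\|_{L^2(\Omega_\delta)}.
$$
With $\delta=c\nu$, every term tends to zero.

*The case $\nu=o(\alpha)$.* Choose $t_\alpha\to0$ such that $h(t)=e^{-\mu t}\Theta_\alpha$ satisfies $h(t_\alpha)\to0$. Put $M=\|\omega\|+\|q_1\|$. By (2.1), (2.3) and Young's inequality, $\alpha M\le C$ and $\nu\int_0^TM^2\le C$. Green's formula gives
$$
\alpha^2\mathcal B(\theta)=\alpha^2\int\omega\,\Delta\theta_\delta-\int(\omega-q)\theta_\delta .
$$
For $\alpha^2\le\delta\le\alpha$, the strip $\Omega_\delta$ is covered by $C\delta/\alpha^2$ sets of area at most $\alpha^2$. Since $\Phi_t$ preserves area,
$$
\alpha^2|\mathcal B(\theta)|\le C\alpha^2\delta^{-1/2}M+C(\delta/\alpha^2)^2h.
$$
For $t\ge t_\alpha$ take $\delta=\min(\alpha,\alpha^2h^{-2/5})$. This yields $\alpha^2|\mathcal B(\theta)|\le C\alpha^{3/2}M+Ch^{1/5}$, and likewise for $\theta_t$. As $\mu\int_{t_\alpha}^Th^{1/5}\le5h(t_\alpha)^{1/5}$, we obtain, for $t_0\ge t_\alpha$,
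$$
|\mathcal W|\le C\big(\alpha^{1/2}+(\nu/\alpha)^{1/2}+h(t_\alpha)^{1/5}\big)\to0 .
$$

On $[0,t_\alpha]$, first use (2.6) with $\theta\in C_c^\infty(\Omega)$, for which $\mathcal W=0$. By density, $u(t)\rightharpoonup u_0$ in $H$ uniformly on this interval. For general $\theta$, (2.6) then forces $\mathcal W\to0$ on $[0,t_\alpha]$. This proves (3.3).

*Conclusion.* Let $\phi$ be a smooth Euler solution and put $R=\|u-\phi\|^2+\alpha^2\|\nabla u\|^2$. We have
$$
(u,\phi_t)+\int u\otimes u:\nabla\phi=\int(u-\phi)\otimes(u-\phi):\nabla\phi .
$$
Therefore (2.1), (2.6) and (3.3) give, with an absolute constant $C$,
$$
R(t)\le R(t_0)+C\int_{t_0}^t\|\nabla\phi\|_\infty R+o(1).
$$

Suppose that $\|u-\bar u\|+\alpha\|\nabla u\|\to0$ at time $t_0$, as is true for $t_0=0$. Extend $\operatorname{curl}\bar u(t_0)$ by zero, mollify it at scale $1/n$, and let $\phi^n$ be the resulting Euler solution. Then $\|\phi^n(t_0)-\bar u(t_0)\|\le C/n$, and $\|\nabla\phi^n\|_\infty\le C\log n$ by (2.4). Gronwall's lemma gives
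$$
\limsup_{\alpha\to0}\ \sup_{[t_0,t]}R\le Cn^{-2+C_1(t-t_0)},
$$
with $C_1$ independent of $t_0$ and $n$. Since $\phi^n\to\bar u$ in $C([t_0,T];L^2)$, our supposition propagates uniformly to $[t_0,t_0+1/C_1]$. Finitely many such intervals cover $[0,T]$. ∎

To show that (3.1) cannot be dropped, we need a result at fixed $\alpha$ and $\nu$. It says that energy hidden at very small scales can exert any stress of comparable size.

**Theorem 2.** *Fix $\alpha>0$, $\nu\ge0$ and an open disc $B\subset\Omega$. Let $U=\nabla^\perp\Psi$ with $\Psi\in C^1([0,T];C^4(\bar\Omega)\cap H_0^2)$, and let $Q=\operatorname{curl}(U-\alpha^2\Delta U)$. Suppose that*
$$
\partial_tQ+U\cdot\nabla Q=\mu(\operatorname{curl}U-Q)+\operatorname{div}\operatorname{div}\sigma,\tag{3.4}
$$
*with $\sigma\in C([0,T];L^2)$ symmetric and traceless. Let $\mathcal E$ solve $\dot{\mathcal E}=\mu(\|U\|^2-2\mathcal E)$, and assume*
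$$
E:=\mathcal E-\tfrac12\|U\|_\alpha^2>2\|\sigma\|_{L^1}\quad\text{on }[0,T].\tag{3.5}
$$
*Then there are solutions $u_n$ of (1.1) with smooth data such that $\|u_n-U\|\to0$ and $\frac12\|u_n\|_\alpha^2\to\mathcal E$ uniformly on $[0,T]$, and*
$$
\limsup_n\ \alpha^2\int_0^T\!\!\int_{\Omega\setminus B}|\nabla(u_n-U)|^2\le4\int_0^T\|\sigma\|_{L^1}.\tag{3.6}
$$

The energy $E$ will be carried by one fast dipole. It stores small vortices at its rear stagnation point and steers by releasing them. The released vortices produce the source in (3.4), and the release times are encoded in the initial datum.

*Proof.* **Step 1: reductions.** Multiply $u$ and $U$ by $e^{\mu t}$, multiply $\sigma,E,\mathcal E$ by $e^{2\mu t}$, and use $\int_0^te^{-\mu s}ds$ as the new time. Keeping the notation, (2.2) and (2.1) become
$$
\partial_tq+u\cdot\nabla q=\gamma(t)\,\omega,\qquad\frac d{dt}\tfrac12\|u\|_\alpha^2=\gamma\|u\|^2,\tag{3.7}
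$$
with $\gamma$ continuous. The function $Q$ solves the first equation with the source $\operatorname{div}\operatorname{div}\sigma$, and $\dot{\mathcal E}=\gamma\|U\|^2$.

We allow point vortices. Thus $q/a$ is the image under the flow $\Phi$ of finitely many atoms and a density $m$, where
$$
\dot\Phi=u\circ\Phi,\qquad\dot m=a^{-1}\gamma\,\omega\circ\Phi .
$$
The total variation of $q$ grows at most exponentially. By (2.8) and preservation of area, the right-hand sides are log-Lipschitz for the distance $\|\Phi-\tilde\Phi\|_\infty+\|m-\tilde m\|_{L^1}$. Picard iteration and Osgood's lemma give existence, uniqueness and continuous dependence, as in [13]. The same holds if the positions of some atoms are prescribed as continuous, time-dependent affine combinations of others.

Smoothing the initial measure changes the solution arbitrarily little in $C([0,T];V)$. So solutions with point vortices satisfy both identities (3.7), and it suffices to construct such solutions.

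For a square $S$ with sides parallel to the unit vectors $\tau,\tau^\perp$, put
$$
\sigma_{S,\tau}=\frac{2\,\mathbf 1_S}{(2+\pi)|S|}\,(\tau\otimes\tau^\perp+\tau^\perp\otimes\tau),\qquad\text{so that }\ \|\sigma_{S,\tau}\|_{L^1}>\tfrac12 .
$$
Its *track* is the counterclockwise curve formed by the two sides parallel to $\tau$ and the outer half-circles on the other two sides.

Every traceless symmetric matrix is a nonnegative multiple of some $\tau\otimes\tau^\perp+\tau^\perp\otimes\tau$. By Vitali's covering theorem, we can approximate $\sigma/E$ in $L^\infty(0,T;L^2)$ by a finite sum
$$
\hat\sigma=\sum_lc_l(t)\,\sigma_{S_l,\tau_l},\qquad\sum_lc_l\le2\|\hat\sigma\|_{L^1}<1,
$$
with step functions $c_l\ge0$ and tracks inside $\Omega$. Split the remaining weight equally between some $\sigma_{S,\tau}$ and $\sigma_{S,\tau^\perp}=-\sigma_{S,\tau}$ whose tracks lie in $B$. Now $\sum c_l=1$. We fix this decomposition until Step 6.

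**Step 2: the dipole.** For small $\epsilon$ put
$$
L=\epsilon^{-2},\qquad\Gamma=\epsilon e^L,\qquad\rho=\exp(-\epsilon^{-4/3}),\qquad s=t/\epsilon .
$$
Primes denote $d/ds$. Place vortices of strengths $\pm\Gamma$ at $z_\pm=X\pm d/2$, where $d=ie^{-L}p$. Throughout, $X$ stays in a fixed compact subset of $\Omega$, and $|p|$ in one of $(0,\infty)$. Initially $m=Q(0)/a$ and $\frac a2|p|^2=E(0)$.

There are also at most $C/\epsilon$ small vortices, of strengths $\epsilon\kappa_j$ with $|\kappa_j|\le C$. Each is first *stored*, that is, held at a prescribed point $X+d\zeta_j$ with $\zeta_j$ near $\zeta_*=i\sqrt3/2$. Later it is *free*, and its position $z_j$ moves with the fluid. Let $\epsilon k$ be the total stored strength, $b$ the velocity due to the dipole, and $w$ the velocity due to the free vortices and to $m$.

By (2.9),
$$
u(X+d\zeta)=\epsilon p(L-\log|p|)+\Gamma d\,f(\zeta)+\hat u(X+d\zeta),
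$$
$$
f(\zeta)=i\big[(\zeta+\tfrac12)\log|\zeta+\tfrac12|-(\zeta-\tfrac12)\log|\zeta-\tfrac12|\big],
$$
where $\hat u$ is bounded and log-Lipschitz near $X$, uniformly in $\epsilon$. Note that $f(\pm\frac12)=f(\zeta_*)=0$. Thus $\dot d=\hat u(z_+)-\hat u(z_-)$, and a point $X+d\zeta$ near $X$ moves with the fluid exactly when
$$
\dot\zeta=\Gamma f(\zeta)+\mathcal R(t,\zeta),\qquad|\mathcal R|\le CL(1+|\zeta|).\tag{3.8}
$$
Here $\mathcal R=d^{-1}\big[\hat u(X+d\zeta)-\frac12\hat u(z_+)-\frac12\hat u(z_-)-\zeta\dot d\,\big]$.

The quantity $\|b\|_\alpha^2$ is $a\Gamma$ times the flux of $b$ between $z_-$ and $z_+$. Also $\Gamma|d|=\mathcal O(\epsilon)$. Hence
$$
\|b\|_\alpha^2=a|p|^2+o(1),\qquad b\rightharpoonup0\ \text{in }V.\tag{3.9}
$$
So $\|\omega\|\le C(1+\|m\|)$, and Gronwall's lemma bounds $\|m\|$. We record the crude bounds
$$
\|m\|+\|m'\|+\epsilon\|u\|_\infty\le C,\qquad|p'|\le CL.\tag{3.10}
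$$

Suppose all free vortices have $r_j=|z_j-X|\ge\rho$. Taylor expansion in $d$ gives
$$
\begin{aligned}
X'&=p+\epsilon w(X)+\epsilon^2A_1+\mathcal O(e^{-L/4}),\\
p'&=ikp-i\epsilon\nabla w(X)[ip]+\epsilon^2A_2+\mathcal O\Big(e^{-L/4}+\sum_{\rm stored}|\zeta_j-\zeta_*|\Big),\\
u(z)&=w(z)+\epsilon kK(z,X)+\epsilon\nabla_yK(z,X)[ip]+\mathcal O(e^{-L/4}).
\end{aligned}\tag{3.11}
$$
The last line holds in $C^1$ on $\{|z-X|\ge\rho\}$. With $K_0$ and its derivatives evaluated at $(X,X)$,
$$
A_1=-p\log|p|+\nabla_yK_0[ip]+kK_0,
$$
$$
A_2=-ikp\log|p|-ik\nabla_zK_0[ip]-i\nabla_z\nabla_yK_0[ip,ip].
$$
We used two facts here. The velocity due to $m$ is bounded in $C^{1,1/2}$. A stored vortex contributes $\epsilon\kappa_jd\,[i\log(1/|d|)-f(\zeta_j)]$ to $\dot d$ through the singular part of $K$.

An *arc* is an $s$-interval between consecutive releases, so $k$ is constant on it. Its length will be comparable to $1$, and $|k|$ times its length will be at most $\pi/6$. On an arc we measure $s$ from its beginning and write $p_0=p(0)$. We will always have $\int\sum|\zeta_j-\zeta_*|\,ds\le\rho$.

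Call the motion *regular* if the newest free vortex has $r_j\ge\rho$ and all older ones have $r_j\ge\epsilon^{11}$. In that case (3.11) gives, for every particle $z$ with $|z-X|\ge\rho$,
$$
p=p_0e^{iks}+\mathcal O(\epsilon^{2/3}),\qquad X'=p+\mathcal O(\epsilon),\qquad|z'|+\epsilon|\nabla w(X)|\le C\epsilon^{2/3}.\tag{3.12}
$$
So $(X-z)\cdot p_0$ increases at a rate bounded below. Consequently, on each arc,
$$
\int\lg|z-X|\,ds\le C,\qquad\int\frac{ds}{|z-X|}\le C\lg\min|z-X|.\tag{3.13}
$$

**Step 3: comparing two motions.** Let $G$ be the set of labels whose trajectories, in both motions, stay at distance at least $\rho$ from the dipole during the period considered. Any other trajectory is within $2\rho$ of the dipole at some time of a grid of spacing $c\rho$. Hence $|\Omega\setminus G|\le C\rho/\epsilon$. By (3.10), these labels contribute at most $\rho^{1/4}$ to $w$ in $C^1$.

Let $D(s)$ be the running supremum of
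$$
|X-\tilde X|+|p-\tilde p|+\max_{\rm free}|z_j-\tilde z_j|+\|\Phi-\tilde\Phi\|_{L^\infty(G)}+\|m-\tilde m\|_{L^1(G)}.
$$
Suppose both motions are regular on a part $[s_0,s]$ of an arc, and have the same strengths. Let $\rho^{1/4}\le\delta\le\epsilon$ and $\lambda=\log(1/\delta)$. Then (2.8) gives the following bounds.

(a) The values of $w$ at corresponding points, and those of $A_1$ and $A_2$, differ by at most $C\lambda(D+\delta)$.

(b) We have
$$
\epsilon|\nabla w(X)-\nabla\tilde w(\tilde X)|\le C\Big(\epsilon^2\sum_j(r_j^{-1}+\tilde r_j^{-1})+\epsilon^{1/3}+\epsilon\lambda\Big)(D+\delta).
$$
The term $\epsilon^{1/3}$ comes from displacing $m$, since $\|1/r\|_{L^2(r\ge\rho)}\le C\epsilon^{-2/3}$. The term $\epsilon\lambda$ comes from $\int_G|m-\tilde m|\lg r$, split at $r=\delta$. By (3.13), the first term in parentheses has integral at most $C\epsilon^{2/3}$.

(c) In the equation $z'=\epsilon u(z)$, the two terms containing $K(z,X)$ differ by at most $C\epsilon^2(|z-X|^{-1}+|\tilde z-\tilde X|^{-1})D$. The integral of this is at most $C\epsilon^{2/3}D$ for a free vortex or a label in $G$. For an older free vortex it is at most $C\epsilon^2\log(1/\epsilon)D$.

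(d) We have $\|m'-\tilde m'\|_{L^1(G)}\le C\epsilon^{2/3}(D+\delta)$. This follows from the last line of (3.11), because $1/r$ is integrable and $\epsilon^2\int_{r\ge\rho}r^{-2}\le C\epsilon^{2/3}$.

We also allow $k$ and the newest $\kappa_j$ to differ by $h$ between the two motions. Apart from the term $ikp$, this adds $C\epsilon^{2/3}h$ to the equation for $p$ and $C\epsilon^2h$ to the others. Absorbing the small multiples of $D$ and applying Gronwall's lemma, we get
$$
D(s)\le C\delta^{-C\epsilon}\big(D(s_0)+\delta+h(s-s_0)\big).\tag{3.14}
$$

**Step 4: steering.** We first construct a *model motion*, in which all stored vortices sit at $\zeta_*$. They act as a single vortex, so their strengths can be chosen successively. To change $k$ from $k_-$ to $k_+$, we release a vortex with $\kappa=k_--k_+$ and put it at $X-2\rho p/|p|$. Before the first arc, $k=0$.

*Claim.* Suppose that at the beginning of an arc the older vortices have $r_j\ge\epsilon^{3/2}$. Then any planned value of $k$ can be changed by $\mathcal O(\epsilon^2)$ so that they keep $r_j>\epsilon^{10}$. The planned duration can be changed by at most $\epsilon^{1/3}$ so that all $r_j\ge\epsilon^{3/2}$ at the end.

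To prove this, try values of $k$ spaced by $\epsilon^3$, one more in number than the older vortices. If all fail, two of them, $k$ and $\tilde k$, first fail at the same vortex $j$, at times $s_1\le s_2$. Put $h=|k-\tilde k|\ge\epsilon^3$, and note that $s_1\ge c\epsilon^{3/2}$.

With $\delta=hs_1$, (3.14) gives $D(s_1)\le Chs_1$. Inserting this in the equation for $p$ and using (b), we find on $[0,s_1]$
$$
\tilde p-p=p_0(e^{i\tilde ks}-e^{iks})+\mathcal O(\epsilon^{1/3}hs_1).
$$
Now use (a) and (c), together with $\epsilon^2\log(1/\epsilon)\ll s_1$ and $|X-z_j|(s_1)=\epsilon^{10}\ll hs_1^2$. This gives
$$
(\tilde X-\tilde z_j)(s_1)=i(\tilde k-k)p_0\int_0^{s_1}se^{iks}\,ds+o(hs_1^2).
$$
This vector has length comparable to $hs_1^2$, and makes an angle at most $\pi/6+o(1)$ with the line $i\mathbb Rp_0$. On the other hand, (3.12) shows that it equals
$$
\mathcal O(\epsilon^{10})-\int_{s_1}^{s_2}\big(p_0e^{i\tilde ks}+o(1)\big)\,ds .
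$$
So it also makes an angle at most $\pi/6+o(1)$ with $\mathbb Rp_0$, a contradiction.

Finally, each vortex has $r_j<\epsilon^{3/2}$ during a time at most $C\epsilon^{3/2}$. The excluded end times thus have measure at most $C\epsilon^{1/2}\ll\epsilon^{1/3}$. The claim follows.

Taking $k$ close to $|p_0|$ times the desired curvature, we can now follow any fixed $C^1$ curve made of finitely many segments and circular arcs. The error in position and direction is $\mathcal O(\epsilon^{1/3})$.

These errors do not accumulate if each lap around a track is planned afresh. Start each lap at the beginning of a straight side. Varying the length of that side, the radius of the first half-circle and the length of the last one moves the final position and direction in three independent ways. By the inverse function theorem, a lap within $\mathcal O(\epsilon^{1/3})$ of the track leads from the actual starting state back to the nominal one.

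Join the tracks by fixed polygonal paths in $\Omega$ with rounded corners. In each successive $t$-interval of length $\epsilon^{1/2}$, visit all the tracks, making at least one lap on each and spending time $c_l\epsilon^{1/2}+\mathcal O(\epsilon)$ on the $l$-th. Stop after the arc that contains $T$. Stop earlier if, at the end of an arc, $\frac a2|p|^2\notin[\frac12\min E,\,2\max E]$.

There are at most $C/\epsilon$ arcs. We have now fixed all the strengths $\kappa_j$ and release times $t_j$, the last stored vortex being released at the final time.

**Step 5: an exact solution.** Fix a small $\eta>0$. Let $\mathcal Z$ be the closed convex set of families of continuous paths $\zeta_j:[0,t_j]\to\mathbb C$ with
$$
|\zeta_j(t)-\zeta_*|\le2\eta e^{-\Gamma(t_j-t)/2}+\Gamma^{-1/2},\qquad\operatorname{Im}\big(\zeta_j(t_j)-\zeta_*\big)=\eta .
$$
Given such a family, hold vortex $j$ at $X+d\zeta_j(t)$ until $t_j$, and then free it without moving it. We claim that the distance between this motion and the model satisfies
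$$
D\le\exp(-c\epsilon^{-4/3}).\tag{3.15}
$$

We argue by continuity. As long as $D\le\epsilon^{11}$, the older vortices meet the requirement for regularity. Suppose $D\le\delta$ at the beginning of an arc, where $\rho^{1/4}\le\delta\le\epsilon^{100}$. For $0\le s\le L\delta$, (3.10) gives $D\le CL^2\delta$, and the new vortex $z=X+d\zeta$ has $|\zeta|\le CL\delta e^L$.

For $\xi=\operatorname{Im}\zeta\ge\frac12$ we have
$$
\operatorname{Im}f(\zeta)=\tfrac12\log|\zeta^2-\tfrac14|+\operatorname{Re}\zeta\,\log\frac{|\zeta+1/2|}{|\zeta-1/2|}\ \ge\ \tfrac12\log(\xi^2+\tfrac14).
$$
Since $\xi$ starts at $\sqrt3/2+\eta$, (3.8) gives $\dot\xi\ge c\Gamma$. But $\xi=e^L(X-z)\cdot p/|p|^2$. So at $s=L\delta$ we have $(X-z)\cdot p_0\ge c\delta\gg\rho$. By (3.12) this quantity keeps increasing, and the motion is regular on the rest of the arc.

By (3.14), $D\le CL^2\delta^{1-C\epsilon}$ at the end of the arc. Start from $\delta=\rho^{1/4}$ and iterate $C/\epsilon$ times. We obtain $\log(1/D)\ge c\epsilon^{-4/3}-C\epsilon^{-1}\log(1/\epsilon)$, which proves (3.15).

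Now write $\zeta_j-\zeta_*=y=y_1+iy_2$ and $\Lambda=\Gamma\sqrt3/2$. Direct differentiation gives
$$
\Gamma f(\zeta_j)+\mathcal R=\Lambda(-y_1+iy_2)+F_1+iF_2,\qquad|F|\le C\Gamma|y|^2+CL .
$$
Define new paths $\zeta_*+\hat y$ by
$$
\hat y_1(t)=\int_0^te^{-\Lambda(t-t')}F_1\,dt',\qquad\hat y_2(t)=\eta e^{-\Lambda(t_j-t)}-\int_t^{t_j}e^{-\Lambda(t'-t)}F_2\,dt'.
$$
Since $\Lambda>\Gamma/2$, we have $|\hat y|\le(\eta+C\eta^2)e^{-\Gamma(t_j-t)/2}+CL/\Gamma$. So for small $\eta$ and $\epsilon$ this defines a map of $\mathcal Z$ into itself. It is continuous by Step 1, and its image is uniformly Lipschitz.

Schauder's theorem gives a fixed point. By (3.8), the stored vortices then move with the fluid. We have found an exact solution $u^\epsilon$ of (3.7) satisfying (3.15).

**Step 6: the limit.** The potential vorticity of the model field $w$ is bounded as a measure. It is weakly equicontinuous in time, up to jumps of size $\mathcal O(\epsilon)$. Along a subsequence, the final times converge, and $w$ converges in $V\cap C(\bar\Omega)$ uniformly in time. From now on $w$ denotes the limit and $q$ its potential vorticity.

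By (3.15), $u^\epsilon=w+b+o(1)$ in $V$. Then (3.9) and (3.7) give, uniformly in time,
$$
\|u^\epsilon-w\|\to0,\qquad\tfrac a2|p|^2\to E_w:=\mathcal E(0)+\int_0^t\gamma\|w\|^2-\tfrac12\|w\|_\alpha^2 .
$$

Consider a lap on the track of a square $S$ of side $2r_0$. It takes time $\epsilon(4+2\pi)r_0/|p|+o(\epsilon)$. Near the four corners it releases vortices of alternating strengths $\pm\epsilon|p|/r_0+o(\epsilon)$, and its other releases are $o(\epsilon)$. Tested with a smooth $\theta$, the released potential vorticity is
$$
\frac{a\epsilon|p|}{r_0}\int_S\partial_\tau\partial_{\tau^\perp}\theta+o(\epsilon).
$$
Per unit time this is $\frac a2|p|^2\int\sigma_{S,\tau}:\nabla^2\theta+o(1)$.

Transfers and first laps contribute $\mathcal O(\epsilon^{1/2})$ in total. Transport by the dipole and the stored vortices disappears in the limit, by (3.13) for the free vortices and by (3.9) for $m$. Hence
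$$
\partial_tq+\operatorname{div}(qw)=\gamma\operatorname{curl}w+E_w\operatorname{div}\operatorname{div}\hat\sigma,\qquad w(0)=U(0).
$$

Write $Y=w-U=\nabla^\perp\psi$. The function $\psi$ is continuous in time with values in $C^1(\bar\Omega)\cap H^2_0$, and $q-Q$ is Lipschitz in time with values in the dual space. So we may differentiate $\|Y\|_\alpha^2=-\langle q-Q,\psi\rangle$. We have $w\cdot\nabla\psi=U\cdot\nabla\psi=-Y\cdot\nabla\Psi$, and (2.5) extends to measures by smoothing. Therefore
$$
\frac d{dt}\tfrac12\|Y\|_\alpha^2=-N(Y,\Psi)+\gamma\|Y\|^2-\int(E_w\hat\sigma-\sigma):\nabla^2\psi .
$$
Since $E_w\ge0$, its definition and Gronwall's lemma bound $E_w$ and $\|w\|_\alpha$ independently of $\hat\sigma$. It follows that $|E_w-E|\le C\sup_{[0,t]}\|Y\|_\alpha$. Also $|N(Y,\Psi)|\le C\|Y\|_\alpha^2$. Thus
$$
\sup_t\big(\|Y\|_\alpha+|E_w-E|\big)\le C\|\hat\sigma-\sigma/E\|_{L^\infty L^2},
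$$
with $C$ independent of $\hat\sigma$. If the right side is small, the construction does not stop before $T$ for small $\epsilon$.

While the dipole is on the two tracks in $B$, we have $\nabla b=\mathcal O(\epsilon)$ outside $B$. It is elsewhere during a fraction at most $2\|\hat\sigma\|_{L^1}+o(1)$ of the time, and always $\alpha^2\|\nabla b\|^2\le2E_w+o(1)$. Let $\hat\sigma\to\sigma/E$ and take a diagonal sequence. We obtain the asserted limits, and (3.6) on every time subinterval. In that form (3.6) survives undoing the change of variables of Step 1. ∎

For large $\mu$, hidden energy is lost at rate $2\mu$, so Theorem 2 can only sustain stresses of size about $1/\mu$. In the next result a resolved wave carries the main stress, and Theorem 2 removes the error.

**Theorem 3.** *Let $\Omega$ be the unit disc, $u_0=\bar u=x^\perp$, $T>0$, and let $B\subset\Omega$ be any open disc. There is $c_*>0$ with the following property. For any $0\le\nu=o(\alpha^{4/3})$ there are smooth data satisfying (1.3) whose solutions obey, uniformly on $[0,T]$,*
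$$
\tfrac12\|u(t)\|^2\to\tfrac12\|u_0\|^2-c_*t,\qquad\nu\int_0^T\!\!\int_{\Omega\setminus B}|\nabla u|^2\to0 .
$$
*In particular, if $\bar B\subset\Omega$, then (3.2) holds but $u\not\to\bar u$. If moreover $\nu/\alpha^2\to\infty$, then $\nu\int_0^t\|\nabla u\|^2\to c_*t$.*

*Proof.* We use polar coordinates $(r,\vartheta)$. Fix small $\beta,\delta_0>0$, with $\beta\le1$ and $\delta_0+\beta T\le\frac14$. Constants in $\mathcal O(\cdot)$ may depend on $\delta_0$, while $C$ and $c_0$ do not.

*The mean flow.* Divide $[0,T]$ into intervals $[t_j,t_{j+1}]$ of length at most $\delta_0/40$. Choose a smooth $\eta(t)\in[0,1]$ that vanishes near each $t_j$ and equals $1$ on half of each interval. Put
$$
\delta=\delta_0+\beta\int_0^t\eta^2,\qquad g(\xi)=1-(1-\xi)_+^{20},\qquad h=g\Big(\frac{1-r}\delta\Big),\qquad\bar U=h\,x^\perp .
$$
Then $\bar U\in V$, $\delta\ge\beta t/2$, and $c_0\delta\le\frac12\|u_0\|^2-\frac12\|\bar U\|^2\le C\delta$.

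Let $F=-\int_0^r\varrho^3\,\partial_\delta h\,d\varrho$. We have $0\le F\le1$, and $F$ is $(r-1+\delta)_+^{20}$ times a smooth positive function. So $\sqrt F\in C^9$.

*The wave.* For $r>\frac12$ and $t\in[t_j,t_{j+1}]$ define
$$
\varphi=\vartheta-\log r-\int_{t_j}^th\,dt',\qquad\kappa=-r\partial_r\varphi\in[\tfrac12,1],\qquad A=\eta\sqrt{2\beta F/\kappa}.
$$
The phase $\varphi$ is transported by $\bar U$. The tensor $R=\frac12A^2\nabla^\perp\varphi\otimes\nabla^\perp\varphi$ satisfies $r^2R_{r\vartheta}=\dot\delta F$. Hence the angular component of $\partial_t\bar U+\operatorname{div}R$, namely $r\partial_th+r^{-2}\partial_r(r^2R_{r\vartheta})$, vanishes. The radial component does not depend on $\vartheta$, so
$$
\partial_t\bar U+\bar U\cdot\nabla\bar U+\operatorname{div}R\quad\text{is a gradient.}\tag{3.16}
$$

The wave energy $\frac14\int_{r>1/2}A^2|\nabla\varphi|^2$ is at most $C\beta\delta$. Fix $\beta$, independently of $\delta_0$, so that this is at most $c_0\delta/2$. Put
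$$
c_*=c_0\beta/8,\qquad\mathcal E_*(t)=\tfrac12\|u_0\|^2-c_*t .
$$
Then $\mathcal E_*$ exceeds the sum of the mean and wave energies by at least $c_0\delta/4$.

We store the excess in the region $r<\frac12$. There we take $\varphi=r$ and $A=A_*(t)A_0(r)$, with $0\ne A_0\in C_c^\infty(\frac14,\frac12)$. We choose $A_*>0$ so that
$$
\tfrac12\|\bar U\|^2+\tfrac14\int_\Omega A^2|\nabla\varphi|^2=\mathcal E_* .
$$
This phase is also transported by $\bar U$, and (3.16) still holds.

Let $\ell^{-1}=\lceil\alpha^{-2/3}\rceil$ and set
$$
\psi=\ell A\sin(\varphi/\ell)\,\Big[1-\chi\Big(\frac{1-r}\ell\Big)\Big],\qquad W=\nabla^\perp\psi,\qquad U=\bar U+W .
$$
Then $\nabla U=\mathcal O(\ell^{-1})$, $\alpha^2\ell^{-2}=\mathcal O(\ell)$, $\nu=o(\ell^2)$ and $\mu\ell\to0$. Integration by parts in the oscillatory terms shows that $\frac12\|U\|^2$ and $\frac12\|U\|_\alpha^2$ both equal $\mathcal E_*+\mathcal O(\ell)$.

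*The residual.* We claim that (3.4) holds with $\|\sigma\|_{L^1}=\mathcal O(\ell)$. Two kinds of residual in (1.1) produce such a $\sigma$:

- The divergence of a symmetric tensor of size $\mathcal O(\ell)$ in $L^1$. Its curl is $\operatorname{div}\operatorname{div}\sigma$, with $\sigma$ traceless and pointwise no larger.
- A force of size $\mathcal O(\ell)$ in the dual of $V$. For $\theta\in H_0^2$, the traceless part of $\nabla^2\theta$ has norm $\|\nabla^2\theta\|/\sqrt2$. So the Riesz theorem gives a traceless $\sigma$ with $\|\sigma\|=\mathcal O(\ell)$.

The terms linear in $W$ in the Euler part of the equation are
$$
\nabla^\perp(\partial_t\psi+\bar U\cdot\nabla\psi)+2W\cdot\nabla\bar U .
$$
They are of the second kind, because $\psi$ and $\partial_t\psi+\bar U\cdot\nabla\psi$ are $\mathcal O(\ell)$.

Next, $W\otimes W=R+R\cos(2\varphi/\ell)+\mathcal O(\ell)$ in $L^1$. The first term is accounted for by (3.16), and the last is of the first kind. Since $R\nabla\varphi=0$, the middle term has divergence $\cos(2\varphi/\ell)\operatorname{div}R$. This is $\mathcal O(\ell)$ in $H^{-1}$, by one integration by parts.

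Finally, let $\omega=\operatorname{curl}U$. By (2.5), the viscous and elastic terms tested with $\nabla^\perp\theta\in V$ are
$$
\int\big(\nu\omega+\alpha^2(\partial_t\omega+U\cdot\nabla\omega)\big)\Delta\theta-2\alpha^2\int\omega\,\nabla U:\nabla^2\theta=\mathcal O(\nu\ell^{-1}+\alpha^2\ell^{-2})\|\nabla^2\theta\| .
$$
They too are of the second kind. All these terms are continuous in time, and the claim is proved.

*The energy balance.* In Theorem 2 take $\mathcal E(0)=\mathcal E_*(0)+\sqrt\ell$. Then $y=\mathcal E-\mathcal E_*$ solves
$$
\dot y=c_*-2\mu y+\mathcal O(\mu\ell).
$$
Fix any $M$. Since $\mu\ell\to0$, for small $\alpha$ we have $y(0)>M\ell$, and $\dot y>0$ whenever $y=M\ell$. So $y\ge M\ell$ throughout. As $E=y+\mathcal O(\ell)$, condition (3.5) holds if $M$ is large.

Theorem 2 now provides unforced solutions $u$ for which $\|u-U\|$ and $|\frac12\|u\|_\alpha^2-\mathcal E|$ are at most $\alpha$. By (3.6), they can be chosen so that their dissipation outside $B$ is at most $\mathcal O(\nu\ell^{-2}+\mu\ell)+\alpha$, which tends to zero.

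We also have $\|U(0)-u_0\|^2\le C\delta_0+\mathcal O(\ell)$. Let $\delta_0\to0$ sufficiently slowly as $\alpha\to0$. Then $u_0^\alpha\to u_0$ in $L^2$ and $\|u_0^\alpha\|_\alpha\to\|u_0\|$, which gives (1.3). Moreover $\frac12\|u\|^2\to\mathcal E_*$ uniformly. If $\mu\to\infty$, then $0\le y\le\sqrt\ell+C/\mu\to0$, and the last assertion follows from (2.1). ∎

We close with what remains open. Theorem 1 characterizes convergence in every regime, but it does not decide whether (3.2) always holds when $\alpha=\mathcal O(\nu)$. For very small $\alpha$ this is essentially the vanishing viscosity problem for the Navier–Stokes equations.

A condition beyond (1.3) is needed for the criterion when $\nu=o(\alpha^{4/3})$, and is not needed when $\alpha=\mathcal O(\nu)$. We do not know what happens in between. Finally, the data in Theorem 3 are extremely large in $H^3$, so they do not show whether the exponent $5$ in Remark 1 is optimal.
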